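\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
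\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[A Nullstellensatz for $\cC^m$ jets]{A Nullstellensatz for $\cC^m$ jets, and Zobin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $E\subset\IR^n$ containing $0$, let $I^m(E)$ be the ideal of $m$-jets at $0$ of the $\cC^m$ functions that vanish on $E$. Fefferman asked which ideals arise in this way, and Zobin conjectured that all of them come from semialgebraic sets. We characterize these ideals for all $m$ and $n$, and show that they form a computable semialgebraic family. Each is the ideal of a semialgebraic image of $\{1,\frac12,\frac14,\ldots\}^N$. In the plane, it is enough to sample finitely many semialgebraic curves along a geometric progression. The sampling cannot be avoided: for $m\geq3$ and $n\geq2$, Zobin's conjecture is false except in the known case $(m,n)=(3,2)$. In the same range, the necessary condition of Fefferman and Shaviv is not sufficient. For $m=2$, we give an explicit algebraic criterion.
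\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Overview}
Let $E$ be a subset of $\IR^n$ containing the origin. The Taylor polynomials of order $m$ at $0$ of the $\cC^m$ functions vanishing on $E$ form an ideal $I^m(E)$ in the ring of $m$-jets. We call such an ideal \emph{realizable}. It is the basic local invariant in Whitney's extension problem: if a function on $E$ has a $\cC^m$ extension, then the jets at $0$ of all its extensions make up a coset of $I^m(E)$.

Semialgebraic geometry enters Whitney's problem through two questions. One asks whether semialgebraic data admit semialgebraic solutions. It was studied by Fefferman and Luli in the plane \cite{FL}, by Bierstone, Campesato and Milman with loss of derivatives \cite{BCM}, and by Bierstone and Campesato on curves \cite{BC}. The other, which is our subject, asks whether semialgebraic sets display every possible local behaviour. Fefferman posed the problem of describing the realizable ideals, and Zobin conjectured that each of them is the ideal of a semialgebraic set; see \cite[Problem 5]{F2} and \cite{FS1}.

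The closest earlier work is due to Fefferman and Shaviv, who compare the problem with Hilbert's Nullstellensatz. In \cite{FS1}, they define a class of \emph{closed} ideals, prove that realizable ideals are closed, and ask about the converse. In \cite{FS2}, they classify the closed ideals when $m+n\leq5$, and deduce both the converse and Zobin's conjecture in that range.

We answer Fefferman's question for all $m$ and $n$ (Theorem \ref{thm:main}), and deduce an effective Nullstellensatz (Corollary \ref{cor:null}). The answer takes a simpler form in the plane (Theorem \ref{thm:plane}) and for $m=2$ (Theorem \ref{thm:two}). We also disprove Zobin's conjecture and answer the question of \cite{FS1} negatively (Theorems \ref{thm:zobin} and \ref{thm:closed}). For $m\geq3$ and $n\geq2$, the range $m+n\leq5$ turns out to be exactly the range in which either statement holds.

The main theorem rests on Fefferman's solution of Whitney's problem \cite{F1}, which uses the iterated limits of \cite{G,BMP1}. We run the iteration backwards, attaching small sets to the points of a sequence. Nested sets of a similar kind are used in \cite{KZ} to show that iteration is needed. The counterexamples were suggested by the analysis of tangent branches in \cite[\S2]{BC}; see Remark \ref{rem:BC}.

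\subsection{Notation}
Fix $m,n\geq1$. Let $\cP$ be the ring of polynomials of degree $\leq m$ on $\IR^n$, with the truncated product. Let $\fm$ be its maximal ideal, $d:=\dim\cP$, and $|P|$ the Euclidean norm of the coefficients of $P$. As in \cite[\S4]{BC}, we represent a subspace of $\cP$ by the matrix of its orthogonal projection. This gives a meaning to semialgebraic families of ideals.

For a $\cC^m$ function $F$, set $J_aF(x):=\sum_{|\al|\leq m}\p^\al F(a)x^\al/\al!$ and $\|F\|:=\max_{|\al|\leq m}\sup|\p^\al F|$. We call $F$ \emph{flat} if $J_0F=0$. Thus $P\in I^m(E)$ if and only if $P$ agrees on $E$, near $0$, with a flat function. In particular, $I^m(E)$ depends only on the germ of $\overline E$ at $0$. We will often use the following observation.
\begin{equation}\label{eq:sum}
\parbox{0.84\textwidth}{If the supports of $R_1,R_2,\ldots\in\cC^m(\IR^n)$ omit $0$ and have bounded overlap, and $\|R_\nu\|\to0$, then $\sum R_\nu$ is a flat $\cC^m$ function.}
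\end{equation}
Finally, $\La:=\{2^{-j}:j=0,1,2,\ldots\}$. We refer to \cite{BCR,vdD} for quantifier elimination, definable selection and the monotonicity theorem.

\subsection{Recall on the theorems of Whitney and Fefferman}\label{subsec:recall}
Let $c$ denote a list of distinct nonzero points $x_1,\ldots,x_r$ of the closed unit ball, together with proper ideals $I_1,\ldots,I_r$ of $\cP$, called their \emph{labels}. For $P\in\cP$, put $x_0:=0$, $P_0:=P$, and
\begin{equation}\label{eq:norm}
\|P\|_c:=\min\ \max_{\substack{0\leq i,j\leq r,\ i\neq j\\|\al|\leq m}}
\frac{|\p^\al(P_i-P_j)(x_i)|}{|x_i-x_j|^{m-|\al|}},
\end{equation}
where the minimum is over $P_1,\ldots,P_r\in\cP$ with $J_{x_i}P_i\in I_i$. If $r=0$, put $\|P\|_c:=0$. This is a seminorm in $P$, and a semialgebraic function of $(P,c)$ for each $r$. By Taylor's formula and Whitney's extension theorem \cite{W,M}, it is comparable to
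\begin{equation}\label{eq:N}
N_c(P):=\inf\{\|R\|:\ R\text{ flat},\ J_{x_i}(P-R)\in I_i\text{ for }i=1,\ldots,r\},
\end{equation}
with constants depending only on $m$ and $n$.

Now fix an integer $k$, and let $E$ be compact. For $a\in E$, set $H_0(a):=\fm$. Let $H_{\ell+1}(a)$ consist of those $P\in H_\ell(a)$ for which $\|P\|_c\to0$ uniformly as $\max|x_i|\to0$, where $c$ runs over the lists of at most $k$ points $x_i\in E-a$, with labels $H_\ell(a+x_i)$.

\begin{theorem}[Fefferman \cite{F1}; see also \cite{BMP2}]\label{thm:F}
There is an explicit integer $k_0=k_0(m,n)$ such that, if $k\geq k_0$, then every $H_\ell(a)$ is an ideal, and $H_{2d+1}(a)=I^m(E-a)$.
\end{theorem}

\subsection{Limit ideals and main results}\label{subsec:main}
Fix $k\geq k_0$.

\begin{definitions}
A \emph{configuration of radius} $\rho\in(0,1]$ is a list $c$ as above, with $r\leq k$ and $2^{-k}\rho\leq|x_i|\leq\rho$ for $i=1,\ldots,r$. An \emph{arc} is a semialgebraic family $c(\rho)$, $0<\rho\leq1$, where $c(\rho)$ is a configuration of radius $\rho$. Its \emph{limit} is
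\[
L(c):=\{P\in\fm:\ \|P\|_{c(\rho)}\to0\text{ as }\rho\to0\}.
\]
Let $\cR_0:=\{\fm\}$, and let $\cR_{\ell+1}$ be the set of finite intersections of limits of arcs with labels in $\cR_\ell$.
\end{definitions}

Proposition \ref{prop:real} will show, in particular, that the elements of $\cR_\ell$ are ideals.

\begin{theorem}\label{thm:main}
The following conditions on an ideal $I$ of $\cP$ are equivalent.
\begin{enumerate}
\item $I$ is realizable.
\item $I\in\cR_{2d+1}$.
\item $I=I^m(E)$ for a compact set $E=\vp(\La^N)$, where $N=4d+2$ and $\vp:\IR^N\to\IR^n$ is semialgebraic.
\end{enumerate}
\end{theorem}

By (2), an intersection of realizable ideals is realizable. Hence every proper ideal $I$ lies in a smallest realizable ideal, $\rad I$.

\begin{corollary}[Nullstellensatz]\label{cor:null}
Let $I$ be the ideal generated by $Q_1,\ldots,Q_r\in\fm$. Then $P\in\rad I$ if and only if, for all $\cC^m$ functions $F_i$ with $J_0F_i=Q_i$, some $\cC^m$ function with jet $P$ at $0$ vanishes on the common zeros of the $F_i$.

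The set of realizable ideals and the mapping $I\mapsto\rad I$ are semialgebraic. Quantifier-free formulas with rational coefficients that define them can be computed from $m$ and $n$.
\end{corollary}

In the plane, a single step of the recursion suffices.

\begin{theorem}\label{thm:plane}
Let $n=2$ and $k\geq dk_0$. Then every realizable ideal belongs to $\cR_1$, and is the ideal of a set
\[
\{0\}\cup\gamma_1(\La)\cup\cdots\cup\gamma_r(\La),
\]
where the $\gamma_i:(0,1]\to\IR^2$ are semialgebraic curves tending to $0$.
\end{theorem}

Thus Zobin's conjecture becomes true once a geometric progression is allowed among the data. In its original form it is false, even if semialgebraic sets are replaced by \emph{definable} sets, by which we mean sets definable in any o-minimal expansion of the real field.

\begin{theorem}\label{thm:zobin}
Suppose that $m\geq3$, $n\geq2$ and $m+n\geq6$. Then there is a realizable ideal which is not the ideal of any definable set. If $m\geq4$, there is one which is not even an intersection of ideals of definable sets.
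\end{theorem}

\begin{theorem}\label{thm:closed}
For the same $m$ and $n$, there is a proper ideal which is closed in the sense of Fefferman and Shaviv, but is not realizable.
\end{theorem}

The definition of a closed ideal is recalled in \S\ref{subsec:closed}.

Finally, let $m=2$, and let $I\neq\fm$ be a proper ideal. Choose elements of $I$ whose linear parts form a basis of the space of linear parts of $I$, and complete them by linear forms to a local coordinate system. In these coordinates,
\[
I=(x_{r+1},\ldots,x_n)+W,
\]
where $r\geq1$ and $W$ is a space of quadratic forms on $\IR^r$. Let $Z(W)$ be the set of common zeros of $W$ in $\IR^r\setminus\{0\}$.

\begin{theorem}\label{thm:two}
For $m=2$ and $I$ as above, the following are equivalent.
\begin{enumerate}
\item $I$ is realizable.
\item $Z(W)\neq\emptyset$, and $W$ contains every quadratic form $p$ on $\IR^r$ such that, for all $v\in Z(W)$, the $2$-jet $J_vp$ lies in the ideal generated by $J_vW$.
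\item $I$ is a finite intersection of ideals of semialgebraic sets of dimension one.
\end{enumerate}
\end{theorem}

We do not decide Zobin's conjecture, or the question of \cite{FS1}, for $m=2$ and $n\geq4$. Nor do we know whether Theorem \ref{thm:plane} extends to higher dimensions.

\section{Proof of the main theorem}\label{sec:main}
The definition of $\cR_{\ell+1}$ quantifies over arcs of arbitrary complexity. We begin by replacing it with a first-order condition. For a subspace $I\subset\cP$, write $\|I\|_c:=\max\{\|Q\|_c:Q\in I,\ |Q|\leq1\}$.

\begin{lemma}\label{lem:first}
Let $\cA$ be a semialgebraic set of proper ideals, and let $\cA'$ be the set of finite intersections of limits of arcs with labels in $\cA$. A subspace $I\subset\fm$ belongs to $\cA'$ if and only if
\begin{equation}\label{eq:test}
\parbox{0.84\textwidth}{for every $P\in\fm\setminus I$, there exists $\eta>0$ such that, for every $\ep>0$, some configuration $c$ of radius $<\ep$, with labels in $\cA$, satisfies $\|I\|_c<\ep$ and $\|P\|_c\geq\eta$.}
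\end{equation}
Consequently, $\cA'$ is semialgebraic. Moreover, there are arcs $c_s(I,\rho)$, $s=1,\ldots,d$, with labels in $\cA$ and semialgebraic jointly in $(I,\rho)\in\cA'\times(0,1]$, such that $I=\bigcap_sL(c_s(I,\cdot))$.
\end{lemma}

\begin{proof}
Let $I\in\cA'$ and $P\in\fm\setminus I$. There is an arc $c$ with $I\subset L(c)$ and $P\notin L(c)$. Then $\|I\|_{c(\rho)}\to0$, since $I$ has finite dimension, while $\|P\|_{c(\rho)}$ does not tend to $0$. This gives \eqref{eq:test}.

Conversely, the subspaces $I$ satisfying \eqref{eq:test} form a semialgebraic set, by quantifier elimination. Select $\eta=\eta(I,P)$ semialgebraically, and let $e(I,P,\rho)\in[0,\infty]$ be the infimum of $\|I\|_c$ over the configurations $c$ of radius $\rho$, with labels in $\cA$, such that $\|P\|_c\geq\eta$. By \eqref{eq:test}, $\liminf_{\rho\to0}e=0$. By monotonicity, $e\to0$. Where $e$ is finite, select semialgebraically such a configuration $c(I,P,\rho)$ with $\|I\|_c\leq e+\rho$. Elsewhere, take the empty configuration.

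The limit $L(I,P)$ of this arc depends semialgebraically on $(I,P)$. It contains $I$ and does not contain $P$. Select successively, as semialgebraic functions of $I$,
\[
P^1\in\fm\setminus I,\quad P^2\in L(I,P^1)\setminus I,\quad P^3\in\big(L(I,P^1)\cap L(I,P^2)\big)\setminus I,\quad\ldots
\]
The dimension of the intersection drops each time, so we reach $I$ in fewer than $d$ steps. We complete the list with arcs of empty configurations, whose limit is $\fm$.
\end{proof}

In the rest of this section, $C$ denotes constants depending only on $m$, $n$ and $k$. For a nonempty configuration $c$ of radius $\rho$, set
\[
\de(c):=\tfrac18\min_{0\leq i<j\leq r}|x_i-x_j|,\qquad A_\rho:=\{x:\ 2^{-k-1}\rho\leq|x|\leq2\rho\}.
\]
Note that $\de(c)\leq\rho/8$.

\begin{lemma}\label{lem:shell}
Let $P_1,\ldots,P_r$ attain the minimum in \eqref{eq:norm}, and let $\de=\de(c)$. There is a $\cC^m$ function $G$, supported in $A_\rho$, such that $\|G\|\leq C\|P\|_c$ and $G=P-P_i$ on $B(x_i,\de)$, $i=1,\ldots,r$.
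\end{lemma}

\begin{proof}
Whitney's theorem provides a flat function $R$ with $\|R\|\leq C\|P\|_c$ and $J_{x_i}R=J_{x_i}(P-P_i)$. Take a cutoff function $\chi$ at scale $\rho$, supported in $A_\rho$ and equal to $1$ on the disjoint balls $B(x_i,2\de)$. Take cutoff functions $\chi_i$ at scale $\de$, supported in these balls and equal to $1$ on $B(x_i,\de)$. Put
\[
G:=\chi R+\sum_i\chi_i\,(P-P_i-R).
\]
By Taylor's formula, $|\p^\al R|\leq C\|R\|\rho^{m-|\al|}$ on $A_\rho$, and $|\p^\al(P-P_i-R)|\leq C\|R\|\de^{m-|\al|}$ on $B(x_i,2\de)$. The estimate follows from Leibniz's rule.
\end{proof}

We can now construct the sets. The parameter $\ep$ below measures the cost of attaching a set to a point of a configuration.

\begin{proposition}\label{prop:real}
For every $\ell$, the set $\cR_\ell$ is semialgebraic, and there is a semialgebraic mapping $\vp_\ell:\cR_\ell\times(0,1)\times\IR^{2\ell}\to\IR^n$ such that the sets $E_\ell(I,\ep):=\vp_\ell(I,\ep,\La^{2\ell})$ have the following properties.
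\begin{enumerate}
\item $E_\ell(I,\ep)$ is a compact subset of $B(0,\ep)$ containing $0$.
\item Every $P\in I$ agrees on $E_\ell(I,\ep)$ with a flat function $R$, supported in $B(0,\ep)$, such that $\|R\|\leq\ep|P|$.
\item $I^m(E_\ell(I,\ep))=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\ell=0$, take $E_0:=\{0\}$. Assume the assertion for $\ell$. By Lemma \ref{lem:first}, $\cR_{\ell+1}$ is semialgebraic, and we have arcs $c_s(I,\rho)$ for $I\in\cR_{\ell+1}$.

Let $\kappa:=\ep/C_1$, where $C_1\geq1$ is a constant to be chosen. Select $\rho_0=\rho_0(I,\ep)\in(0,\kappa]$ semialgebraically, so that $\|I\|_{c_s(I,\rho)}\leq\kappa$ for all $s$ and all $\rho\leq\rho_0$. Put $\theta:=2^{-k-3}$. We use only the configurations
\begin{equation}\label{eq:sample}
c=c_s(I,\rho),\qquad\rho=\rho_0\,\theta^s\la^{(k+3)d},\qquad s=1,\ldots,d,\quad\la\in\La.
\end{equation}
Their radii are the numbers $\rho_0\theta^\nu$, $\nu\geq1$, each taken once. The corresponding shells $A_\rho$ are therefore disjoint. Define
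\[
E=E_{\ell+1}(I,\ep):=\{0\}\cup\bigcup_c\bigcup_i\big(x_i+E_\ell(I_i,\de(c))\big),
\]
where $c$ runs over \eqref{eq:sample}, and $x_i,I_i$ are the points and labels of $c$. Then (1) is clear. To parametrize $E$, we add two variables to those of $\vp_\ell$. One is $\la$. Finitely many values of the other encode the pairs $(s,i)$, and all remaining parameter values are sent to $0$. The resulting mapping $\vp_{\ell+1}$ is semialgebraic.

To prove (2), let $P\in I$, and consider a nonempty configuration $c$ from \eqref{eq:sample}. Take $P_i$ and $G$ as in Lemma \ref{lem:shell}. Since $\|P\|_c\leq|P|$, we have $|J_{x_i}P_i|\leq C|P|$. By induction, $P_i$ agrees on $x_i+E_\ell(I_i,\de(c))$ with a function $R_i$ supported in $B(x_i,\de(c))$, such that $\|R_i\|\leq C\rho|P|$. Hence $R_c:=G+\sum_iR_i$ is supported in $A_\rho$, agrees with $P$ on $E\cap A_\rho$, and satisfies
\[
\|R_c\|\leq C\big(\|P\|_c+\rho|P|\big).
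\]
The right-hand side tends to $0$ with $\rho$, and is at most $2C\kappa|P|$. By \eqref{eq:sum}, $R:=\sum_cR_c$ is as required, provided that $C_1\geq2C$.

It follows that $I\subset I^m(E)$. Conversely, suppose that $F\in\cC^m(\IR^n)$ vanishes on $E$. By induction, $J_{x_i}F\in I_i$ at every point of every configuration \eqref{eq:sample}. Using the Taylor polynomials of $F$ as competitors in \eqref{eq:norm}, we see that, for each $s$, $\|J_0F\|_{c_s(I,\rho)}\to0$ along a sequence $\rho\to0$. This is a semialgebraic function of $\rho$, so its limit is $0$. Thus $J_0F\in\bigcap_sL(c_s(I,\cdot))=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:real} shows that (2) implies (3), and (3) trivially implies (1). By Theorem \ref{thm:F}, it remains to show that $H_\ell(a)\in\cR_\ell$, for every compact set $E$ and every $a\in E$. We argue by induction on $\ell$, and can take $a=0$.

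Let $L_\ell$ be the space of all $P\in\fm$ such that $\|P\|_c\to0$ uniformly as $\max|x_i|\to0$, for the lists $c$ of at most $k$ points of $E$ with labels $H_\ell(x_i)$. The labels decrease with $\ell$, and so does $L_\ell$. Therefore,
\[
H_{\ell+1}(0)=L_0\cap\cdots\cap L_\ell=L_\ell.
\]

In the definition of $L_\ell$, it is enough to test those lists which are configurations. Indeed, order the points of an arbitrary list $c$ by their distance from $0$, and cut the list wherever the ratio of consecutive distances exceeds $2$. The pieces $c'$ are configurations. Choose the minimizers $P_i$ separately for each piece, and let $M:=\max_{c'}\|P\|_{c'}$. If $x_i,x_j$ lie in different pieces, then $\rho:=\max(|x_i|,|x_j|)\leq2|x_i-x_j|$. On the ball $|x|\leq\rho$, both $\p^\al(P_i-P)$ and $\p^\al(P_j-P)$ are bounded by $CM\rho^{m-|\al|}$. Hence $\|P\|_c\leq CM$.

Now let $P\in\fm\setminus L_\ell$. There are configurations $c$ of arbitrarily small radius, with points in $E$ and labels $H_\ell(x_i)\in\cR_\ell$, for which $\|P\|_c$ is bounded away from $0$. For these configurations, $\|L_\ell\|_c\to0$. So $L_\ell$ satisfies \eqref{eq:test} with $\cA=\cR_\ell$, and belongs to $\cR_{\ell+1}$.
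\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
The ideal of the common zero set of the $F_i$ is realizable and contains $I$, so it contains $\rad I$. Conversely, write $\rad I=I^m(E)$, and choose the $F_i$ to vanish on $E$. A function vanishing on their common zeros then has its jet in $\rad I$.

Condition \eqref{eq:test} is an explicit first-order formula in $I$ and $\cA$. Applying effective quantifier elimination $2d+1$ times, we obtain a formula for $\cR_{2d+1}$. Finally, $P\in\rad I$ means that $P$ lies in every member of $\cR_{2d+1}$ containing $I$, and this is again a first-order condition.
\end{proof}

\section{Sampled curves in the plane}\label{sec:plane}
In this section, $n=2$. We will replace each labelled point by a small cluster of points with label $\fm$. Since no derivatives can be lost, we need an interpolation estimate for the cluster that is uniform in the label.

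\begin{lemma}\label{lem:smooth}
There is a constant $C=C(m)$ with the following property. Let $J\subset\cP$ be an ideal of codimension $\mu\geq1$. Then there are a set $\cB$ of $\mu$ monomials of degree $\leq m$ and, for small $h>0$, sets $Z_h\subset B(0,Ch)$ of $\mu$ points, such that:
\begin{enumerate}
\item every function $g$ on $Z_h$ is interpolated by a unique polynomial $\Pi_hg=\sum_{x^\be\in\cB}b_\be x^\be$, and $|b_\be|\leq Ch^{-|\be|}\max|g|$;
\item as $h\to0$, the operator $\Pi_h$ on $\cP$ converges to a projection $\Pi$ with kernel $J$.
\end{enumerate}
\end{lemma}

The proof uses two standard devices: the deformation of a monomial ideal to a grid (see \cite[Chapt.\,18]{MS}), and the attracting and repelling coordinates of a torus action, as in \cite{BB}.

\begin{proof}
Let $\cH$ be the set of ideals of codimension $\mu$ in $\IR[x_1,x_2]$. This is the set of real points of a Hilbert scheme, which is smooth by Fogarty's theorem \cite{Fo}. We recall its charts from \cite[Chapt.\,18]{MS}. Let $\cB$ be a set of $\mu$ monomials that is closed under taking divisors. The ideals $K$ for which $\cB$ is a basis of the quotient form an affine open subset $\cH_\cB$, and these subsets cover $\cH$. The coordinate ring of $\cH_\cB$ is generated by the functions $c_{\al\be}$, where
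\[
x^\al\equiv\sum_{x^\be\in\cB}c_{\al\be}(K)\,x^\be\pmod K.
\]
By smoothness, some of the $c_{\al\be}$ form analytic local coordinates at any given point. The ideals $K(Y)$ of the sets $Y$ of $\mu$ distinct real points form an open subset of $\cH$, in the Euclidean topology.

For $s>0$, put $sK:=\{f(x/s):f\in K\}$. Then
\[
sK(Y)=K(sY),\qquad c_{\al\be}(sK)=s^{|\al|-|\be|}c_{\al\be}(K).
\]
The fixed points of this action are the homogeneous ideals. Near a fixed point $K_*$, we group the coordinates as $(z^+,z^0,z^-)$ according to the sign of their weight $|\al|-|\be|$, centre them at $K_*$, and restrict them to a box. The action is then given by the above linear formula for as long as the orbit stays in the box.

\begin{claim}\label{claim:good}
Every homogeneous ideal $K_*\in\cH$ is of the form $\lim_{s\to0}K(sY)$, for a set $Y$ of $\mu$ real points.
\end{claim}

To prove the claim, call $K_*$ \emph{good} if it has this property. If $K_*$ is good then, after shrinking $Y$ by a dilation, $K(Y)$ has coordinates $(a,0,0)$. By openness, there exists $\tau>0$ such that
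\begin{equation}\label{eq:box}
(a,z^0,z^-)\text{ is the ideal of $\mu$ real points whenever }|z^0|,|z^-|\leq\tau.
\end{equation}
Letting $s\to0$ in the orbit of $(a,z^0,0)$, we see that all homogeneous ideals $(0,z^0,0)$ near $K_*$ are good.

Suppose that $K_*$ is a monomial ideal. Let $\cB$ be the set of monomials outside $K_*$, and let $Y:=\{\be\in\IN^2:x^\be\in\cB\}$. If $x^\al\in K_*$, then $\prod_{0\leq i<\al_1}(x_1-i)\prod_{0\leq j<\al_2}(x_2-j)$ vanishes on $Y$. By induction on the degree, $x^\al$ is congruent modulo $K(Y)$ to a combination of monomials in $\cB$ of lower degree. Thus $K(sY)\to K_*$, and monomial ideals are good.

An arbitrary homogeneous ideal tends, degree by degree, to a monomial ideal under the substitutions $(x_1,x_2)\mapsto(x_1,\la x_2)$, $\la\to0$. So one of its transforms is good. Goodness is invariant under linear changes of variables, and the claim follows.

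\smallskip
The homogeneous ideals in $\cH$ that contain $(x_1,x_2)^{m+1}$ form a compact set. Cover it by finitely many sets $\{(0,z^0,0):|z^0|<\tau\}$, centred at points $K_*$ of this set, with \eqref{eq:box} valid for each. The corresponding sets $\cB$ consist of monomials of degree $\leq m$.

Identify $J$ with its inverse image in $\IR[x_1,x_2]$. As $\la\to\infty$, $\la J$ tends to the ideal of lowest-degree forms of $J$, which lies in one of the sets of our covering. Fix $\la$ so large that $\la J$ lies in the corresponding box. Its coordinates are $(0,z^0,b)$, with $|z^0|<\tau$.

Write $s^{-1}\cdot b$ for the result of applying the dilation $s^{-1}$ to $b$. It tends to $0$ with $s$. For small $s$, \eqref{eq:box} therefore gives a set $Y_s$ of $\mu$ real points whose ideal has coordinates $(a,z^0,s^{-1}\cdot b)$. The dilations by factors between $s$ and $1$ keep this point in the box. Hence $K(sY_s)$ has coordinates $(s\cdot a,z^0,b)$, and tends to $\la J$ as $s\to0$.

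Set $Z_h:=hY_{\la h}$. Then $K(Z_h)\to J$ in $\cH_\cB$, and (2) follows from the continuity of the $c_{\al\be}$. The sets $Y_s$ belong to the finitely many compact families \eqref{eq:box}, which do not depend on $J$. In each family, the points are bounded, and the interpolation matrices for $\cB$ have bounded inverses. Rescaling by $h$ gives (1). There are only finitely many values of $\mu$, so $C$ depends only on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Consider a nonempty configuration $c$ of radius $\rho\leq1/2$, defined using $k_0$, with points $x_i$ and labels $I_i$. Apply Lemma \ref{lem:smooth} to each $I_i$, to obtain $Z_{i,h}$, $\Pi_{i,h}$ and $\Pi_i$. Let $c_h$ consist of the points of $\bigcup_i(x_i+Z_{i,h})$, all labelled by $\fm$. For small $h$, this is a configuration of radius $2\rho$, defined using $k\geq dk_0$. We claim that, for every $P\in\cP$,
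\begin{equation}\label{eq:compare}
\limsup_{h\to0}N_{c_h}(P)\leq CN_c(P),\qquad N_c(P)\leq C\liminf_{h\to0}N_{c_h}(P),
\end{equation}
where $C$ depends only on $m$. Let $\chi_i$ be the cutoff functions in the proof of Lemma \ref{lem:shell}. They do not depend on $h$.

For the first inequality, take $G$ and $P_i$ from that lemma. For small $h$, the flat function
\[
G(x)+\sum_i\chi_i(x)\,(\Pi_{i,h}J_{x_i}P_i)(x-x_i)
\]
agrees with $P$ at the points of $c_h$. Since $J_{x_i}P_i\in I_i$, the sum tends to $0$ in norm, by Lemma \ref{lem:smooth}\,(2).

For the second, suppose that, along a sequence $h\to0$, there are flat functions $R_h$ with $\|R_h\|\leq M$ that agree with $P$ at the points of $c_h$. The jets $T_{i,h}:=J_{x_i}(P-R_h)$ are bounded. Since $P$ has degree $\leq m$, Taylor's formula gives $|T_{i,h}|\leq CMh^m$ on $Z_{i,h}$. By Lemma \ref{lem:smooth}\,(1), the coefficient of $x^\be$ in $\Pi_{i,h}T_{i,h}$ has modulus at most $CMh^{m-|\be|}$. By (2), therefore, $\Pi_iT_{i,h}$ is the sum of a homogeneous polynomial of degree $m$ and norm $\leq CM$, and a polynomial that tends to $0$. It follows that
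\[
R_h'(x):=R_h(x)+\sum_i\chi_i(x)\,(\Pi_iT_{i,h})(x-x_i)
\]
has norm at most $CM+o(1)$. Moreover, $R_h'$ is flat, and $J_{x_i}(P-R'_h)=T_{i,h}-\Pi_iT_{i,h}\in I_i$. This proves \eqref{eq:compare}.

Now let $I$ be realizable. By Theorem \ref{thm:main} with $k=k_0$, it satisfies \eqref{eq:test} with labels in $\cR_{2d}$. Apply \eqref{eq:compare} to the jet $P$ in that condition, and to an orthonormal basis of $I$. We see that $I$ satisfies \eqref{eq:test} with $\cA=\{\fm\}$, for any $k\geq dk_0$. So $I\in\cR_1$. The germ at $0$ of the set $E_1(I,\ep)$ in Proposition \ref{prop:real} has the required form.
\end{proof}

\section{Counterexamples}\label{sec:counter}
We write $x=(t,u)\in\IR\times\IR^{n-1}$.

\subsection{Ideals of definable sets}

\begin{lemma}\label{lem:branch}
Let $V$ be a definable set containing $0$.
\begin{enumerate}
\item Suppose that $I^m(V)$ contains $u_i^m$ and $t^{m-1}u_i$, for every $i$. Then, near $0$, the set $V\setminus\{0\}$ consists of at most one graph $u=\psi_+(t)$ over $t>0$ and at most one graph $u=\psi_-(t)$ over $t<0$, where $\psi_\pm(t)=o(t)$.
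\item If $V$ has this form, then $I^m(V)=\{P\in\fm:\ P=o(|x|^m)\text{ on }V\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $V$ we have $u_i^m=o(|x|^m)$, so $u=o(t)$. Choose $F=(F_1,\ldots,F_{n-1})$ vanishing on $V$, with $J_0F_i=t^{m-1}u_i$. In the cone $|u|\leq|t|$, we have $\p F/\p u=t^{m-1}(\mathrm{Id}+o(1))$. For small $t\neq0$, the mapping $F(t,\cdot)$ is therefore injective on the ball $|u|\leq|t|$, and $V$ has at most one point there. By o-minimality, on each side of $0$ such a point exists either for all small $t$ or for none.

(2) One inclusion is clear. Suppose that $P\in\fm$ is $o(|x|^m)$ on $V$. Set $g(t):=P(t,\psi_\pm(t))$ where this is defined, and $g(t):=0$ otherwise. Then $g$ is definable and $g=o(t^m)$. It is $\cC^m$ for small $t\neq0$, and $g^{(j)}=o(t^{m-j})$ for $j\leq m$, by \cite[Lemma 5.1]{BC}. So $g$ is a flat function near $0$ that agrees with $P$ on $V$.
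\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zobin}]
First let $m\geq4$. Let $E$ consist of $0$ and the points
\[
a_s:=(s,0,\ldots,0),\qquad b_s:=(s+s^m,s^{m+1},0,\ldots,0),\qquad s\in\La,\ s\leq\tfrac14.
\]
Take cutoff functions $\chi_s$ at scale $s$, equal to $1$ on $B(a_s,s/8)$ and supported in the disjoint balls $B(a_s,s/4)$. On $\{a_s,b_s\}$, we have
\[
u_1^2=s^{m+1}u_1,\qquad t^{m-1}u_1=s\,t^{m-1}(t-s).
\]
Multiplied by $\chi_s$, both right-hand sides have norm $O(s)$. By \eqref{eq:sum},
\[
u_1^2,\ t^{m-1}u_1,\ u_2,\ldots,u_{n-1}\in I^m(E).
\]
On the other hand, the values of $t^{m-2}u_1$ at $a_s$ and $b_s$ differ by at least $s^{2m-1}$, whereas those of a flat function differ by $o(s^{m-1})|b_s-a_s|=o(s^{2m-1})$. So $t^{m-2}u_1\notin I^m(E)$.

Let $V$ be definable, with $I^m(V)\supset I^m(E)$. Lemma \ref{lem:branch} applies. Since $u_1^2\in I^m(V)$ and $m\geq4$, we have $u_1=o(t^2)$ on $V$. Hence $t^{m-2}u_1\in I^m(V)$. This holds for every such $V$, so $I^m(E)$ is not an intersection of ideals of definable sets.

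Now let $m=3$ and $n\geq3$. Let $E$ consist of $0$ and, for $s=2^{-j}$, the point $(s,s^{3/2},0,\ldots,0)$ if $j$ is even, or $(s,0,s^{3/2},0,\ldots,0)$ if $j$ is odd. Multiplying cutoff functions by constants and using \eqref{eq:sum}, we see that $I^3(E)$ consists of the jets that are $o(|x|^3)$ on $E$. Thus it contains
\[
u_i^3,\quad t^2u_i\quad(i=1,\ldots,n-1),\qquad u_1u_2,\qquad u_1^2+u_2^2-t^3,
\]
but neither $u_1^2$ nor $u_2^2$.

Suppose that $V$ is definable and has the same ideal, and apply Lemma \ref{lem:branch}. There is no branch over $t<0$, because there $u_1^2+u_2^2-t^3\geq|t|^3$. Along a branch over $t>0$, the quotients $u_1^2/t^3$ and $u_2^2/t^3$ are bounded and definable, so they have limits. The product of the limits is $0$. Whether or not this branch exists, $u_1^2$ or $u_2^2$ belongs to $I^3(V)$, a contradiction.
\end{proof}

\begin{remark}\label{rem:BC}
In \cite[\S2]{BC}, the Whitney conditions on a union of tangent definable branches are reduced to comparisons between points with the same value of $t$. Our first example exploits the failure of this reduction after sampling. The set $E$ lies on two semialgebraic curves. The full curves have vertical secants, which exclude $t^{m-1}u_1$ from their ideal, whereas the secant through $a_s$ and $b_s$ has slope only $s$.
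\end{remark}

\subsection{Closed ideals}\label{subsec:closed}
We recall the notions of \cite{FS1}. A direction is \emph{forbidden} for a proper ideal $I$ if finitely many $Q_l\in I$ satisfy $\sum|Q_l(x)|\geq c|x|^m$, with $c>0$, near $0$ in an open cone about this direction. Otherwise it is \emph{allowed}.

The ideal $I$ \emph{implies} a jet $p$ if there are $Q_1,\ldots,Q_L\in I$ and $A>0$ with the following property. For every $\ep>0$, there exists $\de>0$ such that, for all small $\rho$, we can write
\begin{equation}\label{eq:imply}
p=F+\sum_lS_lQ_l
\end{equation}
on the part of the shell $\rho/2<|x|<2\rho$ whose directions are within $\de$ of an allowed direction. Here $F$ and the $S_l$ are $\cC^m$ functions, depending on $\rho$, with
\[
|\p^\al F|\leq\ep\rho^{m-|\al|},\qquad|\p^\al S_l|\leq A\rho^{-|\al|},\qquad|\al|\leq m.
\]
An ideal is \emph{closed} if it contains every jet that it implies. The proof below remains valid if $A$ is allowed to depend on $\ep$.

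\begin{proof}[Proof of Theorem \ref{thm:closed}]
Split the variables as $u=(u',u'')$, and define forms $q_i(u')$ of degree $m-1$, as follows:
\[
\begin{array}{lll}
u':=u_1,&q_1:=u_1^{m-1},&\text{if }m\geq4;\\[2pt]
u':=(u_1,u_2),&q_1:=u_1^2-u_2^2,\quad q_2:=u_1u_2,&\text{if }m=3.
\end{array}
\]
Put $Q_1:=q_1-t^m$ and, if $m=3$, $Q_2:=q_2$. Let $I$ be the ideal generated by the $Q_i$ and the variables $u''$. Modulo $(u'')$, it is spanned by the $Q_i$, the $tq_i$, and all forms of degree $m$ in $u'$. In particular,
\[
p_*:=t^{m-2}u_1^2\notin I.
\]
Set $a:=m/(m-1)$.

\begin{claim}
$I$ is closed.
\end{claim}

Every element of $I$ is $o(t^m)$ along the curve $(t,t^a,0,\ldots,0)$, $t>0$. So the positive $t$-direction is allowed. Let $p$ be implied by $I$. Subtracting an element of $I$, we can assume that $p$ does not involve $u''$. Fix $\ep$, substitute $(t,u',u'')=(\rho,\rho v,0)$ in \eqref{eq:imply}, and divide by $\rho^m$. On a ball about $v=0$ that is independent of $\rho$, we obtain
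\begin{equation}\label{eq:slice}
\sum_{j=0}^m\rho^{j-m}p_j(1,v)=F+\sum_i(\rho^{-1}S_i+S_i')\,q_i(v)-S_1.
\end{equation}
Here $p_j$ is the homogeneous part of $p$ of degree $j$, and $F,S_i,S'_i$ now denote functions of $v$. We have $\|F\|\leq\ep$, and the $S_i,S_i'$ are bounded in $\cC^m$ as $\rho\to0$.

The right-hand side is $O(1/\rho)$, so $p_j=0$ for $j\leq m-2$. By the Arzel\`a--Ascoli theorem, $S_i\to\overline S_i$ in $\cC^{m-1}$ along a sequence $\rho\to0$. Multiplying \eqref{eq:slice} by $\rho$ gives $p_{m-1}(1,v)=\sum\overline S_iq_i$ in the limit. Comparing Taylor polynomials of order $m-1$, we get $p_{m-1}=\sum\overline S_i(0)q_i$. We subtract the corresponding combination of the $Q_i$ from $p$, and repeat the argument. We can thus assume that $p=p_m$ and
\[
\sum_i\overline S_iq_i=0.
\]

If $m\geq4$, this means that $\overline S_1=0$. If $m=3$, then $\overline S_1$ vanishes on both coordinate axes, so its Taylor polynomial of order $2$ is a multiple of $q_2$. Now take Taylor polynomials of order $m-1$ at $v=0$ in \eqref{eq:slice}, modulo the span of the $q_i$, and let $\rho\to0$ along our sequence. We find that the Taylor polynomial of order $m-1$ of $p(1,v)$ is within $C\ep$ of this span. Since $\ep$ is arbitrary, $p$ is a combination of the $tq_i$ and a form of degree $m$ in $u'$. So $p\in I$, as claimed.

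\begin{claim}
If $I\subset I^m(E)$, then $p_*\in I^m(E)$.
\end{claim}

The set $E$ lies in the common zero set $X$ of $n-1$ functions, obtained by adding flat functions to the $Q_i$ and to the variables $u''$. On $X$ near $0$, we have $|u'|^{m-1}=O(|x|^m)$ and $u''=o(|x|^m)$. Hence $u=O(|t|^a)$.

Substitute $t=\pm\rho s$ and $u=\rho^av$, where $s\in[1/2,2]$ and $v$ is bounded. If $R$ is flat, then $\rho^{-m}R(\pm\rho s,\rho^av)\to0$ in $\cC^m$ as $\rho\to0$, because $a\geq1$. After division by $\rho^m$ or $\rho^a$, the equations of $X$ therefore converge in $\cC^m$ to
\[
Q_i(\pm s,v')=0,\qquad v''=0.
\]
For each sign and each $s$, this system has at most two real solutions, and they are nondegenerate. (For $m=3$, it reads $(v_1+\sqrt{-1}\,v_2)^2=\pm s^3$, $v''=0$.) By the implicit function theorem, on each side of $t=0$ and near the origin, $X$ consists of at most two $\cC^m$ graphs $u=\psi_\nu(t)$, with
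\[
\psi_\nu^{(j)}=O(|t|^{a-j}),\quad j\leq m.
\]
If there are two graphs, then $|\psi_2-\psi_1|\geq c|t|^a$, for some $c>0$.

On a side with two graphs, set
\[
G:=p_*(t,\psi_1)+\frac{p_*(t,\psi_2)-p_*(t,\psi_1)}{|\psi_2-\psi_1|^2}\,\langle u-\psi_1,\psi_2-\psi_1\rangle.
\]
On a side with one graph, keep only the first term, and on a side with none, set $G:=0$. Then $G=p_*$ on $X\setminus\{0\}$, and $G=g_0(t)+\langle g_1(t),u\rangle$, where
\[
g_0^{(j)}=O(|t|^{m-2+2a-j}),\qquad g_1^{(j)}=O(|t|^{m-2+a-j}),\qquad j\leq m.
\]
Let $\chi$ be a cutoff function supported in the unit ball of $\IR^{n-1}$ and equal to $1$ near $0$. The derivatives of $\chi(u/t)G$ of order $j\leq m$ are $O(|x|^{m-j+a-1})$. Since $a>1$, this function extends by zero to a flat $\cC^m$ function near $0$, which agrees with $p_*$ on $E$ there. This proves the second claim, and shows that $I$ is not realizable.
\end{proof}

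\section{Jets of order two}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Theorem \ref{thm:main} shows that (3) implies (1).

We next reduce to the case $r=n$. If $I=I^2(E)$, choose functions $F_j$ vanishing on $E$, with $J_0F_j=x_j$, $j>r$. The local diffeomorphism $(x_1,\ldots,x_r,F_{r+1},\ldots,F_n)$ has the same $2$-jet as the identity, and takes $E$ into $\IR^r$. The ideal of a subset of $\IR^r$ is the sum of $(x_{r+1},\ldots,x_n)$ and its ideal computed in $\IR^r$. So we can assume that $I=W$.

\medskip\noindent
(1) implies (2). Let $W=I^2(E)$. Since $W\neq\fm$, the origin is not isolated in $E$. Any limit of directions $x/|x|$, with $x\to0$ in $E$, belongs to $Z(W)$.

Let $p$ be as in (2), and let $Q_1,\ldots,Q_L$ be a basis of $W$. Whitney's spectral theorem \cite[Chapt.\,II]{M} says that a function lies in the closure of an ideal of $\cC^2(\IR^n\setminus\{0\})$ if its $2$-jet at each point is the jet of an element of that ideal. Given $\ep>0$, we can therefore write $p=G+\sum S_lQ_l$ on the shell $A:=\{1/2\leq|x|\leq2\}$, where the $S_l$ are $\cC^2$ and $\|G\|_{\cC^2(A)}\leq\ep$.

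Each $Q_l$ agrees on $E$ with a flat function $R_l$. By homogeneity, $p$ agrees on $A\cap\rho^{-1}E$ with
\[
G(x)+\sum_lS_l(x)\,\rho^{-2}R_l(\rho x).
\]
This function has norm at most $2\ep$ on $A$, for small $\rho$. Since $\ep$ is arbitrary, $p$ agrees on $E\cap\rho A$ with a function whose derivatives of order $j\leq2$ are $o(\rho^{2-j})$. A dyadic partition of unity and \eqref{eq:sum} give $p\in I^2(E)=W$.

\medskip\noindent
(2) implies (3). Given $P\in\fm\setminus W$, it is enough to find a semialgebraic set $V$ of dimension one with $W\subset I^2(V)$ and $P\notin I^2(V)$.

Suppose first that the linear part of $P$ is nonzero at some vector $w$. Take $v\in Z(W)$, and let $V:=\{tv+t^{3/2}w:0\leq t\leq t_0\}$, with $t_0$ small. On $V$, the elements of $W$ are $O(t^{5/2})$, while $P$ is not $o(t^2)$. We conclude by Lemma \ref{lem:branch}\,(2).

Now suppose that $P$ is a quadratic form. By (2), there exists $v\in Z(W)$ such that $J_vP$ is not in the ideal generated by $J_vW$. If $P(v)\neq0$, the line through $v$ will do, so we assume that $P(v)=0$.

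Choose linear coordinates $(t,u)$ with $v=(1,0)$, and write $\widehat Q(z):=Q(1,z)$ for a quadratic form $Q$. Since $Q=t^2\widehat Q(u/t)$, the jet $\widehat P$ is not in the ideal generated by $\widehat W$ in the ring of $2$-jets at $z=0$. Hence there is a functional
\[
\xi g=\tau(\p)g(0)+\p_bg(0)
\]
which annihilates this ideal, with $\xi\widehat P\neq0$. Here $b\in\IR^{n-1}$, and $\tau(\p)$ is a homogeneous operator of order two, possibly zero. We view $\tau$ as a nondegenerate symmetric tensor on a subspace $U$, of dimension $e\geq0$. Applying $\xi$ to the products of $\widehat Q$ with linear forms, we get
\begin{equation}\label{eq:U}
\p_w\widehat Q(0)=0,\qquad w\in U,\ Q\in W.
\end{equation}

For small nonzero numbers $a_1,\ldots,a_e$, the matrix $(a_ia_j)-\operatorname{diag}(a_i)$ has the signature of $-\operatorname{diag}(a_i)$. By Sylvester's law of inertia, we can choose these numbers, and a basis $w_1,\ldots,w_e$ of $U$, so that
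\[
2\tau(\p)=\Big(\sum_ia_i\p_{w_i}\Big)^2-\sum_ia_i\p_{w_i}^2.
\]
Define points depending on $t$ by
\[
z_0:=0,\qquad z_i:=tw_i\quad(1\leq i\leq e),\qquad z_{e+1}:=t\sum_ia_iw_i+t^2b,
\]
and let $V$ be the union of the curves $(t,tz_i)$, $t\geq0$. Set
\[
\mu_t(g):=g(z_{e+1})-g(0)-\sum_{i=1}^ea_i\big(g(z_i)-g(0)\big).
\]
By Taylor's formula, $t^{-2}\mu_t(g_t)\to\xi g$ as $t\to0$, whenever $g_t\to g$ in $\cC^2$ near $0$. If a function $F$ with $J_0F=P$ vanished on $V$, we could apply this to $g_t(z):=t^{-2}F(t,tz)$, and obtain $\xi\widehat P=0$. So $P\notin I^2(V)$.

It remains to show that $W\subset I^2(V)$. Consider a polynomial $g$ of degree $\leq2$ which vanishes at $0$, together with its first derivatives along $U$. There is a linear form $\ell_g$ such that $g^t:=g-t\ell_g$ vanishes at $z_0,\ldots,z_e$, for all $t$. Then
\[
g^t(z_{e+1})=\mu_t(g^t)=t^2\xi g+O(t^3),
\]
and this is a polynomial in $t$. Fix one such polynomial $g$ with $\xi g\neq0$: a quadratic form if $\tau\neq0$, or a linear form if $\tau=0$.

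Let $Q\in W$. By \eqref{eq:U}, the same construction applies to $\widehat Q$, and $\xi\widehat Q=0$. Therefore, $\kappa(t):=\widehat Q^t(z_{e+1})/g^t(z_{e+1})$ is analytic near $0$, with $\kappa(0)=0$. The function
\[
F(t,u):=t^2\big(\widehat Q^t-\kappa(t)g^t\big)(u/t)
\]
is analytic near $0$, vanishes on $V$ there, and has $2$-jet $Q$. Hence $Q\in I^2(V)$.
\end{proof}

\end{document}
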